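# A Newton method for BV control of the wave equation that converges uniformly in the regularization parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel and Kunisch proved local superlinear convergence of a semismooth Newton method for an $H^1$-regularized BV control problem, for each fixed regularization parameter $\gamma>0$. We keep their linear system but choose the active set so that the size of each jump is nearly preserved. For an open dense set of targets, the resulting method converges globally and superlinearly, uniformly as $\gamma\to0$. The rate is uniformly quadratic if the target has one time derivative. In contrast, the original iteration can need at least a constant times $\log(1/\gamma)$ steps from starting points whose error tends to zero. For the unregularized problem we obtain the same rates whenever the optimal control is piecewise constant, without any nondegeneracy assumption.

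## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$ be bounded and open, and put $I=(0,T)$, $H=L^2(\Omega)$, $Y=L^2(I;H)$ and $Y_1=H^1(I;H)$. Fix linearly independent $g_1,\dots,g_m\in H$, initial data $(y_0,y_1)\in H_0^1(\Omega)\times H$, weights $\alpha_i>0$ and a target $y_d\in Y$. Write $\underline\alpha=\min_i\alpha_i$. For $u\in BV(I)^m$ let $y_u$ solve
$$y_{tt}-\Delta y=\sum_i u_i(t)g_i,\qquad y|_{\partial\Omega}=0,\qquad (y,y_t)(0)=(y_0,y_1).$$
We minimize
$$\mathcal J(u)=\tfrac12\|y_u-y_d\|_Y^2+\sum_i\alpha_i\|u_i'\|_{M(I)}+\tfrac\gamma2\|u'\|_{L^2}^2+\tfrac\kappa2|u(0)|^2 .$$
The pair $(\gamma,\kappa)$ is *admissible* if $\gamma>0$ and $\kappa\ge0$, or if $\gamma=\kappa=0$. The minimizer is denoted by $\bar u$, and also by $u^\circ$ when $\gamma=\kappa=0$. This setting contains that of [1].

Let $p^\circ$ solve the backward wave equation with source $y_d-y_{u^\circ}$ and zero terminal data, and set $P_i(t)=\int_t^T(p^\circ,g_i)_H\,ds$. Then $|P_i|\le\alpha_i$. We call $y_d$ **nondegenerate** if each set $\{|P_i|=\alpha_i\}$ is finite and, at each of its points, $u_i^\circ$ jumps and $P_i''\neq0$.

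### Known results

*Fixed $\gamma>0$.* Engel and Kunisch [1] prove local superlinear convergence of the semismooth Newton method of [2] when $\gamma,\kappa>0$. They reach small $\gamma$ by path-following, without a bound on the number of steps. D. Wachsmuth [3], extending Hinze and Vierling [4], proves global and eventually superlinear convergence of a damped dual method for general strongly convex problems. Global rates for a regularized semismooth Newton method are given in [5]. These results do not give a basin or a superlinear rate that is uniform as $\gamma\to0$.

*The case $\gamma=0$.* Trautmann and Walter [6] prove an $O(1/n)$ rate for a jump insertion method, and a linear rate under nondegeneracy. Hnatiuk and Walter [7] obtain a quadratic rate for problems over measures. They assume a finite contact set, strict complementarity and nonzero curvature, and their algorithm uses estimates of the curvature and separation constants. The finite termination result of [8] also assumes nondegeneracy, and solves a nonconvex subproblem in each step.

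### New results

Section 2 defines a method with iterates $u_n$. Each iteration uses at most one linear Newton system, a bounded number of further wave solves, and operations on functions of one variable. It needs no information about the solution. Put
$$\varepsilon_n=(\mathcal J(u_n)-\min\mathcal J)^{1/2}.$$
Fix $E>0$ and allow any start with $\mathcal J(u_0)\le E$. Constants may depend on $E$ and on the data. The function $\omega$, defined in (4), is independent of $\gamma$ and $\kappa$. It satisfies $\omega(\delta)\to0$ as $\delta\to0$, and $\omega(\delta)\le C\delta$ if $y_d\in Y_1$.

**Theorem 1 (uniform convergence).** The nondegenerate targets are open and dense in $Y$, and those in $Y_1$ are open and dense in $Y_1$. For each nondegenerate target there are $\gamma_0>0$, $n_0$ and $C$ such that, for **all** admissible $(\gamma,\kappa)\in[0,\gamma_0]^2$ and all $n\ge n_0$,
$$\varepsilon_{n+1}\le C\,\omega(\varepsilon_n)\,\varepsilon_n,\qquad \|u_n-\bar u\|_{L^1}\le C\varepsilon_n .$$
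If $y_d\in Y_1$, one can choose $n_0$ so that $\varepsilon_{n_0+j}\le2^{-2^j}$ for all $j\ge0$ and all these $(\gamma,\kappa)$.

**Theorem 2 (no nondegeneracy).** Let $y_d\in Y$ be arbitrary.

1. For $n\ge1$ we have $\varepsilon_n^2\le C/n$, uniformly over all admissible $(\gamma,\kappa)$.
2. If $\gamma>0$ and $\kappa\ge0$, then $u_n\to\bar u$ Q-superlinearly in $H^1(I)^m$.
3. If $\gamma=\kappa=0$ and $u^\circ$ is piecewise constant with finitely many jumps, then $\varepsilon_{n+1}\le C\omega(\varepsilon_n)\varepsilon_n$ for large $n$.

**Theorem 3 (the original iteration is not uniform).** Let $y_d$ be nondegenerate and $u^\circ$ nonconstant. There are $c,C>0$ such that, for all sufficiently small $\gamma>0$ and $\kappa\ge0$, there is a start with $\varepsilon_0\le C\gamma^{1/2}$ from which the Newton iterates of [1] satisfy
$$\varepsilon_n\ge c\gamma^{3/5}\qquad\text{for }1\le n\le\tfrac1{20}\log_2(1/\gamma)-C.$$

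From the same start, if $y_d\in Y_1$, our method reaches $\varepsilon_n\le C\gamma$ in a bounded number of steps.

To my knowledge, Theorems 1, 2(3) and 3 are new. Parts 1 and 2 of Theorem 2 are of known type; compare [6] and [3]. They show that the method retains the conclusion of [1] for all data, now from any start and also for $\kappa=0$.

As in [1], the analysis is in function space with exact operations. No superlinear rate is claimed at $\gamma=0$ if $u^\circ$ has infinitely many jumps or a diffuse derivative.

Newton steps in weights and positions, safeguarded by conditional gradient and clustering steps, are used in [7]. The stability of nondegeneracy is in the spirit of [9], and slowly vanishing thresholds are in the spirit of [10]. The main new ingredients are the active set rule based on (6) and Lemma 4.

## 2. Reformulation and method

### 2.1 A problem over positive measures

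Let $X=\{1,\dots,m\}\times\{\pm1\}\times[0,T]$. We regard $X$ as $2m$ intervals at infinite distance from each other, and derivatives refer to the last variable. Put $\alpha(i,\sigma,t)=\alpha_i$. A measure $\mu$ on $X$ represents the derivatives $u_i'=\mu_{i,+}-\mu_{i,-}$. We identify densities with measures.

Let
$$W_i(\tau)=(-\Delta)^{-1}\bigl(1-\cos(\tau\sqrt{-\Delta})\bigr)g_i\quad(\tau\ge0),\qquad W_i(\tau)=0\quad(\tau<0).$$
Then $W_i\in H^2_{\rm loc}(\mathbb R;H)$ and $\|W_i''(\tau)\|_H\le\|g_i\|_H$. The function $b(i,\sigma,t)=\sigma W_i(\cdot-t)$ solves the wave equation with zero initial data and source $\sigma1_{(t,T)}g_i$. By continuity of translations,
$$b\in C^2(X;Y)\cap C(X;Y_1).$$

Set $B\mu=\int b\,d\mu$ and $Gv=\sum_iv_iW_i$ for $v\in\mathbb R^m$. The map $G$ is injective because $W_i''(0+)=g_i$. Let $\tilde y$ be $y_d$ minus the uncontrolled state; the latter belongs to $Y_1$. Then $y_u-y_d=B\mu+Gu(0)-\tilde y$. For given $\mu$ we always use the optimal initial value
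$$u(0)=(\kappa+G^*G)^{-1}G^*(\tilde y-B\mu).$$

Define
$$R_\kappa=\bigl(\mathrm{Id}-G(\kappa+G^*G)^{-1}G^*\bigr)^{1/2},\qquad k=R_\kappa b,\quad K=R_\kappa B,\quad f=R_\kappa\tilde y.$$
The operators $R_\kappa$ have norm at most one and are norm continuous in $\kappa\ge0$. The operator $R_0$ is the orthogonal projection onto $(\operatorname{ran}G)^\perp$. Eliminating $u(0)$ leads to
$$\min_{\mu\ge0}\ J(\mu)=\tfrac12\|K\mu-f\|^2+\int\alpha\,d\mu+\tfrac\gamma2\|\mu\|_{L^2}^2 .$$
Terms with a factor $\gamma$ are omitted when $\gamma=0$.

To *reduce* $\mu$ means to cancel the common part of $\mu_{i,+}$ and $\mu_{i,-}$ and to delete atoms at $t=0,T$. Such atoms occur only if $\gamma=\kappa=0$, and then $k$ vanishes there. Reduction therefore does not increase $J$. For reduced measures $J(\mu)=\mathcal J(u)$, so the two problems are equivalent. Minimizers exist by the direct method.

Write $K^*z=\langle k(\cdot),z\rangle$ and
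$$q_\mu=K^*(f-K\mu)-\alpha .$$
With $\bar q=q_{\bar\mu}$, a measure $\bar\mu\ge0$ is optimal exactly when
$$\gamma\bar\mu=\bar q_+\quad(\gamma>0),\qquad\qquad \bar q\le0,\ \ \operatorname{supp}\bar\mu\subset\{\bar q=0\}\quad(\gamma=0).\tag{1}$$
Here $q_\pm=\max(\pm q,0)$. Expanding $J$ at $\bar\mu$ gives, for $\mu\ge0$,
$$\varepsilon(\mu)^2:=J(\mu)-J(\bar\mu)=\tfrac12\|K(\mu-\bar\mu)\|^2+\tfrac\gamma2\|\mu-\bar\mu\|_{L^2}^2+\int\bar q_-\,d\mu .\tag{2}$$
For every signed measure $\mu$,
$$\|q_\mu-\bar q\|_{C^2}\le C\|K(\mu-\bar\mu)\|.\tag{3}$$
Unless stated otherwise, $c$ and $C$ denote positive constants independent of $\gamma$, $\kappa$ and the iterates.

For $\gamma=\kappa=0$ we write $\mu^\circ$ and $q^\circ$. By (2), $K\mu^\circ$ and $q^\circ$ are unique, and $q^\circ(i,\sigma,t)=\sigma P_i(t)-\alpha_i$. Nondegeneracy says that $\{q^\circ=0\}=\operatorname{supp}\mu^\circ$ is finite and that $(q^\circ)''<0$ on this set.

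Finally, define
$$\omega(\delta)=\delta+\sup\bigl\{|\bar q''(x)-\bar q''(x')|:\ \operatorname{dist}(x,x')\le\delta,\ (\gamma,\kappa)\text{ admissible}\bigr\}.\tag{4}$$
This function is increasing and subadditive. We have $\bar q=B^*z-\alpha$ with $z=\tilde y-B\bar\mu-G\bar u(0)$. Since $\bar\mu(X)\le\|\tilde y\|^2/(2\underline\alpha)$, the functions $z$ are uniformly bounded in $Y$. Uniform continuity of $b''$ then gives $\omega(0+)=0$.

If $y_d\in Y_1$, the functions $z$ are uniformly bounded in $Y_1\subset C(\bar I;H)$. The formula
$$\bar q''(i,\sigma,t)=\sigma\int_0^{T-t}\bigl(W_i''(\tau),z(t+\tau)\bigr)_H\,d\tau$$
shows that $\bar q''$ has Lipschitz constant at most $\|g_i\|_H(\|z\|_{C(\bar I;H)}+\|z_t\|_{L^1(I;H)})$. Hence $\omega(\delta)\le C\delta$.

### 2.2 The Newton step for $\gamma>0$

For measurable $A\subset X$ let $w=w[A]\in L^2(X)$ solve
$$\gamma w=1_Aq_w .\tag{5}$$
This is a linear system with the positive definite operator $\gamma+1_AK^*K1_A$. The Newton iteration of [1], started with the optimal value of $u(0)$, is exactly
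$$w_{n+1}=w[\{q_{w_n}>0\}].$$
Indeed, the first row of their Newton equation is (5). The second row is the linear optimality condition for $u(0)$.

For a compact interval $U\subset X$, a function $q\in C(U)$ and $a\in\mathbb R$, let $\lambda(q,a,U)$ be the solution of
$$\frac1\gamma\int_U(q-\lambda)_+\,dt=a+\lambda .\tag{6}$$
It exists and is unique, since the left side is continuous and nonincreasing in $\lambda$.

Given $\mu\ge0$ and $\theta>0$, define $\mathcal N_\theta(\mu)$ as follows.

1. The *cells* $U_j$ are the components of $\{q_\mu\ge-\theta\}$ that meet $\{q_\mu\ge-\theta/2\}$. There are finitely many, because $q_\mu$ is Lipschitz.
2. Put $\lambda_j=\lambda(q_\mu,\mu(U_j),U_j)$ and $A=\bigcup_j\{x\in U_j:q_\mu(x)>\lambda_j\}$.
3. Compute $w=w[A]$.
4. Put $\lambda_j^+=\lambda(q_w,w(U_j),U_j)$ and $\mathcal N_\theta(\mu)=\gamma^{-1}\sum_j1_{U_j}(q_w-\lambda_j^+)_+$.

### 2.3 The Newton step for $\gamma=0$

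Call $x$ *heavy* if the closed ball of radius $\theta$ about $x$ has $\mu$-mass at least $\theta$. Choose a maximal set of heavy points with mutual distances greater than $4\theta$. Assign each point of $X$ to a nearest chosen point in its interval, if there is one, breaking ties to the left.

Let $a_j$ and $x_j$ be the mass and barycenter of $\mu$ on the resulting cells. Take one ordinary Newton step from $(a,x)$ for
$$\Phi(a,x)=J\Bigl(\sum_ja_j\delta_{x_j}\Bigr),$$
and let $\mathcal N_\theta(\mu)$ be the resulting measure. If there are no cells, the result is $0$. If the step is undefined or infeasible, the result is $\mu$.

### 2.4 The full method

Put $M=J(\mu_0)/\underline\alpha$ and $\theta_n=\frac12\underline\alpha\,(n+1)^{-1/8}$. Let $\nu_n$ maximize
$$\int q_{\mu_n}\,d\nu-\tfrac\gamma2\|\nu\|_{L^2}^2\qquad\text{over }\nu\ge0,\ \nu(X)\le M.$$
For $\gamma>0$ this is $\gamma^{-1}(q_{\mu_n}-\lambda)_+$ with the smallest feasible $\lambda\ge0$. For $\gamma=0$ it is $0$ or an atom of mass $M$ at a maximizer of $q_{\mu_n}$. Among
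$$\mu_n,\qquad \mu_n+\tfrac2{n+2}(\nu_n-\mu_n),\qquad \mathcal N_{\theta_n}(\mu_n),$$
choose one with the smallest value of $J$ and reduce it. The result is $\mu_{n+1}$, and $u_{n+1}$ is the associated control.

## 3. Three basic lemmas

Put $Z=\{q^\circ\ge-\underline\alpha/2\}$.

**Lemma 1.** There is a bounded linear map $\phi\mapsto\zeta_\phi$ from $C^3(X)$ to $Y$ such that, for every $\kappa\geq0$, $R_\kappa\zeta_\phi=\zeta_\phi$ and $K^*\zeta_\phi=\phi$ on $Z$. If $\phi$ is smooth, then $\zeta_\phi\in Y_1$. Consequently, every signed measure $\nu$ satisfies
$$\Bigl|\int\phi\,d\nu\Bigr|\le C\|\phi\|_{C^3}\bigl(\|K\nu\|+|\nu|(X\setminus Z)\bigr).\tag{7}$$

*Proof.* We have $q^\circ(i,+,t)+q^\circ(i,-,t)=-2\alpha_i$, and $q^\circ=-\alpha$ at $t=0,T$. So the sections $Z_{i,+}$ and $Z_{i,-}$ are disjoint compact subsets of $I$. Choose $\chi_{i,\pm}\in C_c^\infty(I)$ with disjoint supports and equal to one on $Z_{i,\pm}$. By linear independence of the $g_l$, choose $e_i\in C_c^\infty(\Omega)$ with $(e_i,g_l)_H=\delta_{il}$. Set
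$$\varphi_i=\sum_\sigma\sigma\chi_{i,\sigma}\,\phi(i,\sigma,\cdot),\qquad p=-\sum_i\varphi_i'e_i,\qquad \zeta_\phi=p_{tt}-\Delta p .$$
Since $p\in C_c^2(I\times\Omega)$, the wave equation for $b$ gives
$$\langle b(i,\sigma,t),\zeta_\phi\rangle=\sigma\int_t^T(p,g_i)_H\,ds=\sigma\varphi_i(t).$$
This equals $\phi$ on $Z$. Taking $t=0$ gives $G^*\zeta_\phi=0$, so $R_\kappa\zeta_\phi=\zeta_\phi$. Finally,
$$\int\phi\,d\nu=\langle\zeta_\phi,K\nu\rangle+\int_{X\setminus Z}(\phi-K^*\zeta_\phi)\,d\nu,$$
which gives (7). ∎

In particular, (1) and (7) show that $\mu^\circ$ is unique. In the rest of this section $\gamma>0$.

**Lemma 2.** $|\lambda(q,a,U)|\le\max\{\|q-\bar q\|_{C(U)},\,|a-\bar\mu(U)|\}$.

*Proof.* If $\lambda>\|q-\bar q\|_{C(U)}$, the left side of (6) is at most $\bar\mu(U)$. Thus $\lambda\le\bar\mu(U)-a$. If $\lambda<-\|q-\bar q\|_{C(U)}$, both inequalities are reversed. ∎

**Lemma 3.** Let $\zeta\in Y$ and $\tilde w=\gamma^{-1}1_A(\bar q+K^*\zeta)$. Then
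$$\|K(w[A]-\bar\mu)\|\le\|K(\tilde w-\bar\mu)\|+\|\zeta\| .$$

*Proof.* Put $w=w[A]$, $e=K(w-\bar\mu)$ and $\xi=K(\tilde w-\bar\mu)$. Since $q_w=\bar q-K^*e$, we have $\gamma(w-\tilde w)=-1_AK^*(e+\zeta)$. Testing with $w-\tilde w$ gives $\langle e-\xi,e+\zeta\rangle\le0$. Equivalently, $\|e-\frac12(\xi-\zeta)\|\le\frac12\|\xi+\zeta\|$, and the claim follows. ∎

We also need a bound for the output $\nu=\mathcal N_\theta(\mu)$. Write $q_j^{\rm new}=q_w-\lambda_j^+$. On $U_j$,
$$(q_j^{\rm new}-\bar q)(\nu-\bar\mu)=\gamma(\nu-\bar\mu)^2+\bar q_-\nu+(q_j^{\rm new})_-\bar\mu .$$
If the cells cover $\{\bar q>0\}$, then (2) gives
$$\varepsilon(\nu)^2\le\tfrac12\|K(\nu-\bar\mu)\|^2+\sum_j\int_{U_j}(q_j^{\rm new}-\bar q)(\nu-\bar\mu)\,dt.\tag{8}$$

## 4. Proof of Theorem 2

**Part 1.** This is the usual conditional gradient argument. Since $J(\mu_n)$ is nonincreasing, $\mu_n$ and $\bar\mu$ have mass at most $M$. For $s\in[0,1]$,
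$$J(\mu_n+s(\nu_n-\mu_n))\le J(\mu_n)+s\Bigl[\int q_{\mu_n}\,d(\mu_n-\nu_n)+\tfrac\gamma2\bigl(\|\nu_n\|_{L^2}^2-\|\mu_n\|_{L^2}^2\bigr)\Bigr]+C_1s^2,$$
where $C_1=2M^2\max_X\|b\|^2$. Replacing $\nu_n$ by $\bar\mu$ can only increase the bracket. By convexity the bracket is then at most $-\varepsilon_n^2$. Taking $s=2/(n+2)$, induction gives $\varepsilon_n^2\le4C_1/(n+2)$ for $n\ge1$.

**Part 2.** In this part only, constants depend on $\gamma$. Put $\mu=\mu_n$ and $e=\|\mu-\bar\mu\|_{L^2}$. By Part 1 and (2), $e=o(\theta_n)$. Hence the cells cover $\{\bar q>0\}$ for large $n$.

Lemma 2 gives $\max_j|\lambda_j|\le Ce$. Therefore $|\bar q|\le Ce$ on the symmetric difference of $A$ and $\{\bar q>0\}$. For $\tilde w=\gamma^{-1}1_A\bar q$ we obtain
$$\|\tilde w-\bar\mu\|_{L^1}\le Ce\,\bigl|\{0<|\bar q|\le Ce\}\bigr|=o(e).$$
Lemma 3 with $\zeta=0$ gives $\|q_w-\bar q\|_\infty=o(e)$. Then (5) gives $\|w-\bar\mu\|_{L^1}=o(e)$.

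By Lemma 2, $\max_j|\lambda_j^+|=o(e)$, so $\|\mathcal N_{\theta_n}(\mu)-\bar\mu\|_\infty=o(e)$. Now (8) gives $\varepsilon_{n+1}=o(e)$, and (2) gives $\|\mu_{n+1}-\bar\mu\|_{L^2}=o(e)$. For reduced measures, $\|\mu-\bar\mu\|_{L^2}$ is comparable to $\|u-\bar u\|_{H^1}$.

**Part 3.** Write $\mu^\circ=\sum_{j=1}^Na_j^\circ\delta_{x_j^\circ}$ with $a_j^\circ>0$. Let $S=\operatorname{supp}\mu^\circ$ and $d_S=\min\{1,\operatorname{dist}(\cdot,S)\}$. Let $V_j$ be the closed ball of a fixed radius $r<1$ about $x_j^\circ$, where $4r$ is less than the separation of $S$. Put $\mu=\mu_n$, $\varepsilon=\varepsilon_n$ and $\theta=\theta_n$, with $n$ large. By Part 1, $\varepsilon=o(\theta^3)$.

*Moments.* By (2), $\mu(X\setminus Z)\le C\varepsilon^2$. Apply (7) to $\mu-\mu^\circ$, first with a smooth function comparable to $d_S^2$. Then apply it with functions equal to $1$ or $x-x_j^\circ$ on $V_j$ and to $0$ on the other $V_l$. This gives
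$$\int d_S^2\,d\mu+\mu\Bigl(X\setminus\bigcup_l V_l\Bigr)+|\mu(V_j)-a_j^\circ|+\Bigl|\int_{V_j}(x-x_j^\circ)\,d\mu\Bigr|\le C\varepsilon.\tag{9}$$

*Cells.* By (9), $\mu\{d_S>\theta\}\le C\varepsilon/\theta^2<\theta$. Thus every heavy point is within $2\theta$ of $S$, and every point of $S$ is heavy. By separation and maximality, exactly one chosen point lies within $2\theta$ of each $x_j^\circ$. Its cell contains $V_j$.

If $N=0$, the step returns $0=\mu^\circ$. Otherwise, (9) shows that the vector $\xi=(a,x)$ of masses and barycenters satisfies $|\xi-\xi^\circ|\le C\varepsilon$, where $\xi^\circ=(a^\circ,x^\circ)$.

*Newton step.* With $F(\xi)=\sum_ja_jk(x_j)-K\mu^\circ$, identity (2) reads
$$\Phi(\xi)-\Phi(\xi^\circ)=\tfrac12\|F(\xi)\|^2-\sum_ja_jq^\circ(x_j).$$
Each $x_j^\circ$ is an interior maximum of $q^\circ$ with value zero. Hence $\Phi'(\xi^\circ)=0$, and the Hessian in a direction $(\beta,\tau)$ is
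$$\Bigl\|\sum_j\bigl(\beta_jk(x_j^\circ)+a_j^\circ\tau_jk'(x_j^\circ)\bigr)\Bigr\|^2-\sum_ja_j^\circ(q^\circ)''(x_j^\circ)\tau_j^2 .$$
Here $(q^\circ)''(x_j^\circ)\le0$. Since $S\subset\operatorname{int}Z$, Lemma 1 lets us prescribe the values and derivatives of $K^*\zeta$ on $S$ freely. So the vectors $k(x_j^\circ)$ and $k'(x_j^\circ)$ are linearly independent, and the Hessian is positive definite.

Since $F\in C^2$ and $F(\xi^\circ)=0$, we also have $\|\Phi''(\xi)-\Phi''(\xi^\circ)\|\le C\omega(|\xi-\xi^\circ|)$ near $\xi^\circ$. The Newton step $\xi^+$ is therefore defined and feasible, with $|\xi^+-\xi^\circ|\le C\varepsilon\omega(\varepsilon)$. Finally,
$$\varepsilon_{n+1}^2\le\Phi(\xi^+)-\Phi(\xi^\circ)\le C|\xi^+-\xi^\circ|^2 .\qquad∎$$

## 5. A linearization estimate independent of $\gamma$

Near a jump, $\bar q_+$ is a cap of width about $\gamma^{1/3}$ and height about $\gamma^{2/3}$. A perturbation of size $\gamma^{2/3}$ can remove it entirely. The next lemma shows that this sensitivity disappears once the mass of the cap is controlled. The perturbation may be much larger than both the height and the width.

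**Lemma 4.** Let $U$ be a compact interval, $0<\gamma\le1$, $0<\delta\le1$ and $\Lambda\ge1$. Let $\bar q,\hat q\in C^2(U)$, where $\bar q''$ has modulus of continuity $\omega$. Put $\bar a=\gamma^{-1}\int_U\bar q_+$ and $\hat a=\gamma^{-1}\int_U\hat q_+$. Assume that

- $-\bar q''$, $-\hat q''$, $\bar a$ and $\hat a$ take values in $[\Lambda^{-1},\Lambda]$;
- $\|\hat q-\bar q\|_{C^2}\le\delta$ and $|\hat a-\bar a|\le\delta$;
- $\bar q<-2\delta$ at the endpoints of $U$.

Then there is $\ell\in\mathbb R$ with $|\ell|\le C\delta^2$ such that, for all $\phi\in C^2(U)$,
$$\Bigl|\frac1\gamma\int_U\phi\,(\hat q_+-\bar q_+)\Bigr|\le C\delta\|\phi\|_{C^1},\tag{10}$$
$$\Bigl|\frac1\gamma\int_U\phi\,\bigl(1_{\{\hat q>0\}}(\bar q+\ell)-\bar q_+\bigr)\Bigr|\le C\delta\,\omega(\delta)\|\phi\|_{C^2}.\tag{11}$$
The constant $C$ depends only on $\Lambda$.

*Proof.* **A path with affine mass.** Put $\psi=\hat q-\bar q$, $\dot a=\hat a-\bar a$ and $a_s=\bar a+s\dot a$ for $s\in[0,1]$. Define $\lambda_s$ by
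$$q_s=\bar q+s\psi-\lambda_s,\qquad \int_U(q_s)_+=\gamma a_s .$$
Then $\lambda_0=\lambda_1=0$. Moreover $|\lambda_s|\le\delta$. Otherwise $q_s$ would lie strictly below both $\bar q$ and $\hat q$, or strictly above both, and $a_s$ could not lie between $\bar a$ and $\hat a$.

Thus $q_s<0$ at the endpoints of $U$. Since $-q_s''\in[\Lambda^{-1},\Lambda]$, the set $\{q_s>0\}$ is an interval $(l_s,r_s)$ bounded by simple zeros. By the implicit function theorem, $\lambda_s$, $l_s$ and $r_s$ are $C^1$ in $s$. Dots denote derivatives in $s$. Put
$$h_s=r_s-l_s,\qquad x_s(\tau)=l_s+\tau h_s,\qquad \langle\phi\rangle_s=\int_0^1\phi(x_s(\tau))\,d\tau .$$
Two integrations by parts give
$$\gamma a_s=h_s^3\beta_s,\qquad \beta_s=-\frac12\int_0^1\tau(1-\tau)\,q_s''(x_s(\tau))\,d\tau\in\Bigl[\frac1{12\Lambda},\frac\Lambda{12}\Bigr].\tag{12}$$
Hence $c\gamma^{1/3}\le h_s\le C\gamma^{1/3}$.

**Motion of the endpoints.** Differentiating the mass constraint gives
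$$\dot\lambda_s=\langle\psi\rangle_s-\frac{\gamma\dot a}{h_s},\qquad \dot q_s=\psi-\langle\psi\rangle_s+\frac{\gamma\dot a}{h_s}.\tag{13}$$
So $|\dot q_s|\le C\delta h_s$ on $[l_s,r_s]$. At both endpoints, Taylor's formula gives $|q_s'|\ge h_s/(2\Lambda)$. It follows that $|\dot l_s|+|\dot r_s|\le C\delta$, and therefore
$$|x_s(\tau)-x_1(\tau)|\le C\delta,\qquad \Bigl|\frac{a_s}{\beta_s}-\frac{a_1}{\beta_1}\Bigr|\le C\omega(\delta).\tag{14}$$

Set $\ell=\dot\lambda_1$. By (13), (14) and $\gamma/(h_sh_1)\le C$, we have $|\dot\lambda_s-\ell|\le C\delta^2$. Since $\int_0^1\dot\lambda_s\,ds=0$, this gives $|\ell|\le C\delta^2$.

**Differentiating the measure.** Let $F(s)=\gamma^{-1}\int_U\phi\,(q_s)_+$. By (13),
$$F'(s)=\frac{h_s}\gamma\bigl(\langle\phi\psi\rangle_s-\langle\phi\rangle_s\langle\psi\rangle_s\bigr)+\dot a\langle\phi\rangle_s .$$
For $f_1,f_2\in C^1[0,1]$, Hoeffding's covariance identity reads
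$$\int f_1f_2-\int f_1\int f_2=\iint\Gamma(\tau,\tau')f_1'(\tau)f_2'(\tau')\,d\tau\,d\tau',\qquad \Gamma=\min(\tau,\tau')-\tau\tau'.$$
It follows by writing each function as the integral of its derivative. Applying it produces a factor $h_s^2$, and (12) then eliminates $\gamma$:
$$F'(s)=\frac{a_s}{\beta_s}\iint\Gamma(\tau,\tau')\,\phi'(x_s(\tau))\,\psi'(x_s(\tau'))\,d\tau\,d\tau'+\dot a\langle\phi\rangle_s .$$
Thus $|F'(s)|\le C\delta\|\phi\|_{C^1}$, which proves (10). With (14), the same formula gives
$$|F'(s)-F'(1)|\le C\delta\,\omega(\delta)\|\phi\|_{C^2}.$$
Finally,
$$F(1)-F'(1)=\frac1\gamma\int_{\{\hat q>0\}}\phi\,(\hat q-\psi+\ell)=\frac1\gamma\int_{\{\hat q>0\}}\phi\,(\bar q+\ell).$$
The left side of (11) is therefore $\bigl|\int_0^1(F'(s)-F'(1))\,ds\bigr|$, and (11) follows. ∎

## 6. Proof of Theorem 1

### 6.1 Uniform structure of the solutions

Let $y_d$ be nondegenerate, with $\mu^\circ=\sum_{j=1}^Na_j^\circ\delta_{x_j^\circ}$. Choose disjoint compact intervals $V_j\subset Z$, containing $x_j^\circ$ in their interiors, on which $(q^\circ)''<0$. Put $V=\bigcup_jV_j$. Fix smooth functions $\phi_j$ with $\phi_j=\delta_{jl}$ on $V_l$.

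**Lemma 5.** Let admissible parameters tend to $(0,0)$ and let the target tend to $y_d$ in $Y$. Then $\bar q\to q^\circ$ in $C^2(X)$. There are $\rho,\Lambda>0$ and $\gamma_0\in(0,1]$ such that, whenever $\gamma$, $\kappa$ and the norm of the target perturbation are at most $\gamma_0$,
$$\bar q\le-\rho\ \text{ off }\operatorname{int}V,\qquad \frac2\Lambda\le-\bar q''\le\frac\Lambda2\ \text{ on }V,\qquad \frac2\Lambda\le\bar a_j:=\bar\mu(V_j)\le\frac\Lambda2 .\tag{15}$$

*Proof.* Let $J^\circ$ and $K^\circ$ belong to the limit problem. The masses of the minimizers $\bar\mu$ are bounded. On sets of bounded mass, the sum of the first two terms of $J$ converges uniformly to $J^\circ$. So for each $0\le\mu\in L^2(X)$,
$$\limsup J^\circ(\bar\mu)\le\limsup J(\bar\mu)\le\lim J(\mu)=J^\circ(\mu).$$
Averaging $\mu^\circ$ over fine grids shows that the infimum of the right side is $\min J^\circ$. By (2) for the limit problem, $K^\circ(\bar\mu-\mu^\circ)\to0$. Hence $\bar q\to q^\circ$ in $C^2$, which gives the first two assertions of (15). Then $\bar\mu$ is carried by $V\subset Z$, and (7) with $\phi_j$ gives $\bar a_j\to a_j^\circ$. ∎

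Let $t_j$ be the maximizer of $\bar q$ on $V_j$. Then $t_j\to x_j^\circ$. For $\gamma>0$, identity (12) shows that $\{\bar q>0\}\cap V_j$ has length $O(\gamma^{1/3})$. So $0\le\bar q(t_j)\le C\gamma^{2/3}$. For $\gamma=0$ we have $\bar q(t_j)=0$. In both cases,
$$-\Lambda(t-t_j)^2\le\bar q(t)\le C\gamma^{2/3}-\Lambda^{-1}(t-t_j)^2\qquad\text{on }V_j.\tag{16}$$

### 6.2 Nondegeneracy is generic

*Openness.* Take $\gamma=\kappa=0$ in Lemma 5. On $V_j$, the nonpositive and strictly concave function $\bar q$ has at most one zero. Since $\bar a_j>0$, it has exactly one, and that zero carries an atom. There are no other zeros. So the perturbed target is nondegenerate.

*Density.* For this paragraph let $y_d$ be arbitrary. Since $b\in C(X;Y_1)$, there is a measure $\mu'\ge0$ with finite support $S'\subset\operatorname{supp}\mu^\circ$ such that $\|B(\mu'-\mu^\circ)\|_{Y_1}$ is as small as we wish. On each interval of $X$ put $\phi(t)=-\prod(t-t')^2$, where the product runs over the points $t'\in S'$ in that interval. For small $s>0$ consider the target
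$$y_d'=y_d+B(\mu'-\mu^\circ)+s\zeta_\phi .$$
For this target and $\gamma=\kappa=0$ we have $q_{\mu'}=q^\circ+sK^*\zeta_\phi$. This function is negative off $Z$ and equals $q^\circ+s\phi$ on $Z$. It is therefore nonpositive, vanishes exactly on $S'$, and has negative second derivative there.

By (1), $\mu'$ is optimal and $y_d'$ is nondegenerate. The difference $y_d'-y_d$ can be made arbitrarily small in $Y_1$. This proves density in both spaces.

### 6.3 The uniform local estimate

From now on the nondegenerate target is fixed.

**Proposition 6.** There are $c_0,C>0$ such that, for $0<\gamma\le\gamma_0$, $0\le\kappa\le\gamma_0$, $0<\theta\le c_0$ and $\mu\ge0$,
$$\varepsilon(\mu)\le c_0\theta\quad\Longrightarrow\quad\varepsilon(\mathcal N_\theta(\mu))\le C\,\varepsilon(\mu)\,\omega(\varepsilon(\mu)).$$

*Proof.* Write $\varepsilon=\varepsilon(\mu)$ and $\eta=\varepsilon\omega(\varepsilon)$, and take $c_0$ sufficiently small. Since $\mathcal N_\theta(\bar\mu)=\bar\mu$, we may assume $\varepsilon>0$.

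*Step 1: the cells.* By (2) and (3), $\|q_\mu-\bar q\|_{C^2}\le C\varepsilon\le\theta/2$. By (15), $q_\mu<-\theta$ off $\operatorname{int}V$. On each $V_j$, the function $q_\mu$ is concave and has maximum at least $-\theta/2$. So the cells are exactly
$$U_j=V_j\cap\{q_\mu\ge-\theta\},\qquad j=1,\dots,N.$$
Outside the cells and at their endpoints, $\bar q\le-\theta/2$. Thus the cells carry $\bar\mu$. By (2), the $\mu$-mass outside them is at most $2\varepsilon^2/\theta\le\varepsilon$. Now (7) with $\phi_j$ gives $|\mu(U_j)-\bar a_j|\le C\varepsilon$.

*Step 2: the active set.* Lemma 2 gives $|\lambda_j|\le C\varepsilon$. Put $\hat q=q_\mu-\lambda_j$ on $U_j$. By (6), the corresponding mass is $\hat a=\mu(U_j)+\lambda_j$. Hence Lemma 4 applies on $U_j$ with $\delta=C\varepsilon$. It yields numbers $\ell_j$ with $|\ell_j|\le C\varepsilon^2$.

*Step 3: the linear system.* Put $\zeta=\sum_j\ell_j\zeta_{\phi_j}$ and $\tilde w=\gamma^{-1}1_A(\bar q+K^*\zeta)$. Then $K^*\zeta=\ell_j$ on $U_j$, and $\|\zeta\|\le C\varepsilon^2\le C\eta$. Applying (11) with $\phi=K^*z$ for $\|z\|\le1$ gives $\|K(\tilde w-\bar\mu)\|\le C\eta$. By Lemma 3,
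$$\|K(w-\bar\mu)\|\le C\eta .$$
Since $w-\bar\mu$ is carried by the cells, (3) and (7) give
$$\|q_w-\bar q\|_{C^2}+|w(U_j)-\bar a_j|\le C\eta .$$

*Step 4: the output.* Lemma 2 gives $|\lambda_j^+|\le C\eta$. Thus Lemma 4 applies to $q_j^{\rm new}=q_w-\lambda_j^+$ with $\delta=C\eta$. For $\nu=\mathcal N_\theta(\mu)$, estimate (10) gives
$$\Bigl|\int_{U_j}\phi\,(\nu-\bar\mu)\Bigr|\le C\eta\|\phi\|_{C^1}.$$
Use this with $\phi=K^*z$ and with $\phi=q_j^{\rm new}-\bar q$. Both terms on the right of (8) are then at most $C\eta^2$. ∎

### 6.4 Conclusion of the proof

By Theorem 2(1), there is $n_0$, independent of $\gamma$ and $\kappa$, such that $\theta_n\le c_0$ and $\varepsilon_n\le c_0\theta_n$ for $n\ge n_0$. Proposition 6 gives $\varepsilon_{n+1}\le C\omega(\varepsilon_n)\varepsilon_n$ for $\gamma>0$. The remaining pair $(0,0)$ is covered by Theorem 2(3), whose proof depends on the start only through $E$.

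If $y_d\in Y_1$, we obtain $\varepsilon_{n+1}\le C\varepsilon_n^2$ with $C\ge1$. Increase $n_0$ so that $C\varepsilon_{n_0}\le1/2$. Then $\varepsilon_{n_0+j}\le2^{-2^j}$.

It remains to bound the control error. Put $\nu=\mu_n-\bar\mu$, where we may assume $\varepsilon_n\le1$. By (2), (15) and (7),
$$|\nu|(X\setminus V)+|\nu(V_j)|\le C\varepsilon_n .$$
By (16), for a large fixed $C_1$, we have $\bar\mu=0$ and $\bar q_-\ge c(t-t_j)^2$ on the part of $V_j$ where $|t-t_j|>C_1\gamma^{1/3}$. Split $V_j$ there and apply Cauchy–Schwarz on both parts:
$$\int_{V_j}|t-t_j|\,d|\nu|\le C\gamma^{1/2}\|\nu\|_{L^2}+C\Bigl(\int\bar q_-\,d\mu_n\Bigr)^{1/2}\le C\varepsilon_n .$$
Consequently $|\int\phi\,d\nu|\le C\varepsilon_n\|\phi\|_{W^{1,\infty}}$ for all Lipschitz $\phi$.

Taking $\phi=B^*z$ gives $\|B\nu\|\le C\varepsilon_n$, and hence $|u_n(0)-\bar u(0)|\le C\varepsilon_n$. Taking $\phi(i,\sigma,t)=\sigma\int_t^T\psi_i$ with arbitrary $|\psi_i|\le1$ then gives $\|u_n-\bar u\|_{L^1}\le C\varepsilon_n$. ∎

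**Remark (the linear systems).** In Proposition 6, $A$ consists of $N$ intervals of length $O(\gamma^{1/3})$. If $v\in L^2(A)$ is orthogonal to affine functions on each interval, Taylor expansion of $k$ gives $\|Kv\|^2\le C\gamma^{5/3}\|v\|_{L^2}^2$. By the min–max principle, all but at most $2N$ eigenvalues of $\mathrm{Id}+\gamma^{-1}1_AK^*K1_A$ lie in $[1,1+C\gamma^{2/3}]$. In exact arithmetic, $2N+j$ conjugate gradient steps therefore reduce the error in the energy norm by a factor $(C\gamma^{2/3})^j$. So the bound on the number of inner iterations is also uniform as $\gamma\to0$.

## 7. Proof of Theorem 3

Here $N\ge1$, and $o(1)$ refers to $(\gamma,\kappa)\to(0,0)$. We show that the original rule shrinks an overly long active interval by at most a factor of two per step.

**The start.** By Lemma 1, the vectors $R_0b(x_j^\circ)$ are linearly independent. Choose $d_j$ with
$$\sum_jd_j\langle R_0b(x_l^\circ),R_0b(x_j^\circ)\rangle=1\qquad\text{for all }l,$$
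and put
$$w_0=\bar\mu-\gamma^{1/2}\sum_j\frac{d_j}{\bar a_j}1_{V_j}\bar\mu .$$
For small $\gamma$ this is a reduced positive measure. Since $\gamma\|\bar\mu\|_{L^2}^2\le C$, identity (2) gives $\varepsilon(w_0)\le C\gamma^{1/2}$.

By (3), (15) and (16), the set $\{q_{w_0}>0\}$ lies in the union of the intervals
$$D_j=\{|t-t_j|\le C_1\gamma^{1/4}\}\subset V_j$$
for a fixed $C_1$. These intervals also carry $\bar\mu$. By the choice of the $d_j$, we have $q_{w_0}-\bar q=\gamma^{1/2}(1+o(1))$ on each $D_j$. By (16) and concavity, $\{q_{w_0}>0\}\cap D_j$ is an interval of length at least $c\gamma^{1/4}$.

**Claim.** Let $A=\bigcup_jA_j$, where each $A_j\subset D_j$ is an interval of length $h_j\ge\gamma^{3/10}$, and let $w=w[A]$. If $\gamma$ and $\kappa$ are small, independently of $A$, then $\{q_w>0\}$ is a union of intervals $A_j^+\subset A_j$ with $|A_j^+|\ge h_j/2$. Moreover, $\|K(w-\bar\mu)\|\ge c\gamma^{3/5}$.

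*Proof.* Let $s_j$ be the midpoint of $A_j$, and let $\pi_j$ be the $L^2(A_j)$-projection of $\bar q$ onto affine functions. Taylor expansion at $s_j$ gives $|\bar q-\pi_j|\le Ch_j^2$ on $A_j$ and $|\pi_j'-\bar q'(s_j)|\le Ch_j$. Since $|\bar q(s_j)|+|\bar q'(s_j)|\le C\gamma^{1/4}$, the affine function
$$\ell_j=\gamma\bar a_j/h_j-\pi_j$$
has coefficients $O(\gamma^{1/4})$. Lemma 1 provides $\zeta$ with $K^*\zeta=\ell_j$ on $V_j$ and $\|\zeta\|\le C\gamma^{1/4}$. The comparison function of Lemma 3 is then
$$\tilde w=\sum_j1_{A_j}\Bigl(\frac{\bar q-\pi_j}\gamma+\frac{\bar a_j}{h_j}\Bigr).$$

The first summand is orthogonal to affine functions on $A_j$. As $k\in C^2$, its image under $K$ has norm at most $Ch_j^5/\gamma\le C\gamma^{1/4}$. The second summand and $1_{V_j}\bar\mu$ are positive measures of equal mass on $D_j$. Their images therefore differ by $O(\gamma^{1/4})$. Lemma 3 gives
$$\|K(w-\bar\mu)\|\le C\gamma^{1/4}.$$
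By (7), it follows that $|\int_{A_j}w|\le C$ and $|\int_{A_j}(t-s_j)w|\le C\gamma^{1/4}$.

Put $Q(\tau)=h_j^{-2}q_w(s_j+h_j\tau)$ for $|\tau|\le1/2$. Since $q_w=\gamma w$ on $A_j$,
$$\int Q\,d\tau=O(\gamma h_j^{-3})=o(1),\qquad \int\tau Q\,d\tau=O(\gamma^{5/4}h_j^{-4})=o(1).$$
By (3) and Lemma 5, $Q''=-\beta_j+o(1)$ uniformly, where $\beta_j=-(q^\circ)''(x_j^\circ)>0$. These three facts imply
$$Q(\tau)=\frac{\beta_j}2\Bigl(\frac1{12}-\tau^2\Bigr)+o(1)\qquad\text{uniformly}.$$
So $Q\ge c>0$ for $|\tau|\le1/4$, and $Q(\pm1/2)<0$. By (3) and (15), $q_w$ is concave on each $V_j$ and negative off $V$. This proves the assertion about $A_j^+$.

Finally, $q_w(s_j)\ge c\gamma^{3/5}$, whereas $\bar q\le C\gamma^{2/3}$. By (3), $\|K(w-\bar\mu)\|\ge c\gamma^{3/5}$. ∎

By induction, the claim applies to the step producing $w_n$ as long as $c\,2^{-(n-1)}\gamma^{1/4}\ge\gamma^{3/10}$. This holds for $1\le n\le\frac1{20}\log_2(1/\gamma)-C$.

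The iterate $w_n$ may be signed, but the reduced positive measure representing the same control has the same image under $K$. Hence (2) gives
$$\varepsilon_n\ge2^{-1/2}\|K(w_n-\bar\mu)\|\ge c\gamma^{3/5}.\qquad∎$$
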